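\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gf}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\rs}{{\upharpoonright}}

\title{Productive relations for selective games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological games, selection principles, binary relations, product spaces}
\subjclass[2020]{Primary 91A44; Secondary 54B10, 54D20, 54D65}

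\begin{document}

\begin{abstract}
We replace the hypothesis in the Dias--Scheepers product theorem for singleton selections by necessary and sufficient conditions, and we find the exact form of its missing clause about player ONE. The three problems posed by Dias and Scheepers are answered in the negative, in ZFC, by topological examples.
\end{abstract}

\maketitle

\section*{Introduction}

Dias and Scheepers \cite{DS} showed that many topological games can be described by a pair $(P,Q)$ of binary relations. Player ONE offers sets that are dominating in $P$, and player TWO, selecting from them, tries to assemble a set that is dominating in $Q$. Such a pair may have the following properties, each of which implies the next:
\begin{itemize}
\item[$\E_1$:] there is a winning strategy for TWO in $\G_1(\Dom(P),\Dom(Q))$;
\item[$\E_2$:] there is no winning strategy for ONE in this game;
\item[$\E_3$:] $\mathsf{S}_1(\Dom(P),\Dom(Q))$ holds;
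\item[$\E_4$:] each member of $\Dom(P)$ has a countable subset in $\Dom(Q)$.
\end{itemize}
A pair is \emph{productively $\E$} if its product with every pair having $\E$ again has $\E$.

The main theorem of \cite{DS} (Proposition 4.5; we use the numbering of the arXiv version) says that an $\E_1$ pair is productively $\E_1$, productively $\E_3$ and productively $\E_4$. Proposition 5.3 there is the analogue for finite selections, under a compatibility assumption. The paper ends by asking whether $\E_2$ is preserved as well: for singleton selections (Problem 9.1), for finite selections (Problem 9.2), and for the game $\G_1(\fD,\fD)$ on dense subsets of a space (Problem 9.3).

The answer is positive for those games in which $\E_2$ and $\E_3$ coincide, as in the theorems of Hurewicz \cite{hur} and Pawlikowski \cite{pawl}; see \cite{mez} for recent lattice versions of these theorems. Examples separating $\E_2$ from $\E_3$ appear in \cite{sch3,sch6,ABD,mez}. To our knowledge the three problems have remained open.

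We prove the following.
\begin{itemize}
\item[$\cdot$] The product of a pair with every $\E_1$ pair is $\E_2$ if and only if its product with the countable discrete pair is $\E_2$ (Theorem \ref{test}).
\item[$\cdot$] For each of the four properties, the productive pairs have an internal characterization (Theorem \ref{main}). For $\E_3$ and $\E_4$ the exact hypotheses are strictly weaker than $\E_1$. On the other hand, a pair is productively $\E_2$ only when TWO can win in the first inning.
\item[$\cdot$] The last statement also holds for finite selections. A single Tychonoff space answers both Problem 9.1 and Problem 9.2 (Theorem \ref{weak}).
\item[$\cdot$] For $2\le k\le\omega$ there is a countable Hausdorff space $Y_k$ such that, for nonempty Hausdorff $X$, ONE has a winning strategy in $\G_1(\fD,\fD)$ on $X\times Y_k$ exactly when $|X|\ge k$. This answers Problem 9.3 (Corollary \ref{threshold}).
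\end{itemize}
These are theorems of ZFC. No separation axioms are required in \cite{DS}; we obtain regular spaces $Y_k$ only under the assumption $\covM=\cc$.

Section 1 fixes the notation and Section 2 proves the reduction to a countable discrete factor. Sections 3 and 4 treat singleton and finite selections respectively, and Section 5 treats dense sets. Section 6 records what is left open.

\section{Notational conventions}

A \emph{relation} is a triple $P=(A,B,R)$ with $A\ne\emptyset$ and $R\subseteq A\times B$, in which each $a\in A$ is \emph{dominated} by some $b\in B$, meaning that $aRb$. We write $\Dom(P)$ for the family of all $Z\subseteq B$ such that each $a\in A$ is dominated by a member of $Z$. In the product $P\otimes P'$, an element $(a,a')\in A\times A'$ is dominated by $(b,b')\in B\times B'$ when $aRb$ and $a'R'b'$.

A \emph{pair} $\bP=(P,Q)$ consists of relations $P=(A,B,R)$ and $Q=(C,B,T)$ with the same middle set, as in all the applications in \cite{DS}. The components of $\bP'$ carry primes, and $\bP\otimes\bP'=(P\otimes P',Q\otimes Q')$. For $Z\in\Dom(P\otimes P')$, $a\in A$ and $a'\in A'$ we have
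\begin{align*}
Z^a&=\{b':(b,b')\in Z\text{ for some $b$ with }aRb\}\in\Dom(P'),\\
Z[a']&=\{b:(b,b')\in Z\text{ for some $b'$ with }a'R'b'\}\in\Dom(P).
\end{align*}

In inning $n\in\omega$ of the game $\G_1(\bP)=\G_1(\Dom(P),\Dom(Q))$, ONE plays $Z_n\in\Dom(P)$ and TWO selects one element of $Z_n$. In $\Gf(\bP)$, TWO selects finitely many. In both games TWO wins if the selected elements form a member of $\Dom(Q)$. Property $\E_3$ says that a winning singleton selection exists for each sequence $(Z_n)_{n\in\omega}$ given in advance.

For $1\le k\le\omega$, let $\bI_k$ be the pair with $P=Q=(k,k,=)$. Clearly it is $\E_1$. As a space, $k$ is discrete.

\begin{defin}
A pair $\bP$ is \emph{compatible} if $B$ has a partial order $\preceq$ such that any two elements that $R$-dominate $a\in A$ have a common lower bound that $R$-dominates $a$, and such that $cTb_1$ and $b_1\preceq b_2$ imply $cTb_2$.
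\end{defin}

This is the assumption in Proposition 5.3 and Problem 9.2 of \cite{DS}. We need one half of Galvin's duality theorem.

\begin{thm}[Galvin \cite{galvin}; see {\cite[Theorem 3.10]{DS}}]\label{dual}
If $\bP'$ is $\E_1$, then there is $\sigma:{}^{<\omega}B'\to A'$ such that $\{b'_n:n\in\omega\}\in\Dom(Q')$ whenever $\sigma((b'_l)_{l<n})R'b'_n$ for all $n$.
\end{thm}

\section{Products with a countable discrete factor}

The proofs in \cite{DS} run one play on the first factor for each node of a tree of positions on the second. To use this idea against a strategy of ONE, we let the tree grow in whatever order TWO's moves dictate. Products with $\omega$ were also used, for the Menger game, by Szewczak and Tsaban \cite{ST}.

\begin{thm}\label{test}
Let $*\in\{1,\mathrm{fin}\}$ and let $\bP$ be a pair, compatible if $*=\mathrm{fin}$. The following conditions are equivalent:
\begin{itemize}
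\item[$(a)$] ONE has no winning strategy in $\G_*(\bP\otimes\bI_\omega)$;
\item[$(b)$] ONE has no winning strategy in $\G_*(\bP\otimes\bP')$ whenever TWO has a winning strategy in $\G_*(\bP')$.
\end{itemize}
\end{thm}

\begin{proof}
Only $(a)\to(b)$ needs an argument. Fix $\bP'$ as in $(b)$. We first define \emph{positions} and, for each $Z\in\Dom(P\otimes P')$ and position $p$, the \emph{options} for $(Z,p)$.

If $*=1$, take $\sigma$ from Theorem \ref{dual}. A position is a finite sequence $p$ in $B'$ with $\sigma(p\rs l)R'p(l)$ for all $l<|p|$. The options are the triples $(b,\{(b,b')\},p^\frown b')$ with $(b,b')\in Z$ and $\sigma(p)R'b'$.

If $*=\mathrm{fin}$, let $\sigma$ be a winning strategy for TWO in $\Gf(\bP')$. A position is a finite sequence in $\Dom(P')$. For $a\in A$, choose a finite $F_a\subseteq Z$ whose first coordinates dominate $a$ and whose second coordinates form the set $\sigma(p^\frown Z^a)$. By compatibility, choose $b_a$ that dominates $a$ and lies below all these first coordinates. The options are the triples $(b_a,F_a,p^\frown Z^a)$.

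In both cases:
\begin{enumerate}
\item the first entries of the options for $(Z,p)$ form a member of $\Dom(P)$;
\item if $c\in C$, $p_0=\emptyset$, and for each $l\in\omega$ the triple $(b_l,F_l,p_{l+1})$ is an option for some $(Z_l,p_l)$ with $cTb_l$, then every $(c,c')$ with $c'\in C'$ is dominated by a member of $\bigcup_lF_l$.
\end{enumerate}
Indeed, in (2) all first coordinates of $\bigcup_lF_l$ dominate $c$, and the second coordinates form a member of $\Dom(Q')$ by the choice of $\sigma$.

Let $\varphi$ be a strategy for ONE in $\G_*(\bP\otimes\bP')$. We define a strategy for ONE in $\G_*(\bP\otimes\bI_\omega)$. ONE keeps an auxiliary play against $\varphi$ and a finite list of positions, initially containing only $\emptyset$. Each $i\in\omega$ will receive a position as its permanent \emph{label} when TWO first selects from $B\times\{i\}$.

Let $Z_n$ be the move of $\varphi$ in inning $n$. If $i$ has a label, let $p^i$ be that label. Otherwise let $p^i$ be the first listed position that is not yet a label, or $\emptyset$ if there is none. ONE plays the set of all $(b,i)$ such that $b$ is the first entry of an option for $(Z_n,p^i)$. This is legal by (1). For each $(b,i)$ that TWO selects, ONE fixes such an option $(b,F,p^+)$, labels $i$ with $p^i$, and appends $p^+$ to the list. The union of these sets $F$ is the reply to $Z_n$ in the auxiliary play.

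By $(a)$, TWO wins some play against this strategy. In that play every $i$ is labelled, so new labels are assigned in infinitely many innings. Hence every listed position eventually becomes a label. Fix $c\in C$. If $p$ is the label of $i$, then TWO selects some $(b,i)$ with $cTb$, and the position $p^+$ in the corresponding option is again a label. Starting from $\emptyset$, we obtain a sequence of options as in (2), whose sets $F_l$ were all selected in the auxiliary play. As $c$ was arbitrary, that play defeats $\varphi$.
\end{proof}

Say that $\bP$ is $\E_2^\omega$ if $\bP\otimes\bI_\omega$ is $\E_2$.

\begin{corol}
Every $\E_1$ pair is productively $\E_2^\omega$. Moreover, $\E_2^\omega$ is the largest subclass of $\E_2$ closed under products with $\E_1$ pairs.
\end{corol}

\begin{proof}
If $\bP'$ is $\E_1$, so is $\bP'\otimes\bI_\omega$ by \cite[Proposition 4.5$(c)$]{DS}. Applying Theorem \ref{test} with this factor gives the first assertion, and applying it with $\bI_1$ shows that $\E_2^\omega$ implies $\E_2$. Maximality holds because $\bI_\omega$ is $\E_1$.
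\end{proof}

\section{Products and singleton selections}

We now determine the productive pairs for all four properties.

\begin{defin}
A \emph{response} for $\bP'$ is a map $f:{}^\omega A'\to{}^\omega B'$ such that $u(k)R'f(u)(k)$ for all $u$ and $k$. A set $U\subseteq{}^\omega A'$ is \emph{sufficient} for $f$ if
\[\forall c'\in C'\ \exists u\in U\ \forall k\in\omega\ \ c'\,T'f(u)(k).\]
\end{defin}

\begin{thm}\label{main}
A pair $\bP'$ is
\begin{itemize}
\item[$(a)$] productively $\E_1$ if and only if it is $\E_1$;
\item[$(b)$] productively $\E_2$ if and only if each member of $\Dom(P')$ has a one-element subset in $\Dom(Q')$;
\item[$(c)$] productively $\E_3$ if and only if each response has a countable sufficient set;
\item[$(d)$] productively $\E_4$ if and only if each response has a countable sufficient set consisting of constant sequences.
\end{itemize}
\end{thm}

Part $(a)$ is due to Dias and Scheepers. The condition in $(d)$ is property $\E_4$ for the $\aleph_0$-modifications of \cite[Section 7]{DS}; for open covers, it says that the $G_\delta$-topology is Lindel\"of. The sufficiency arguments in $(c)$ and $(d)$ adapt known arguments for $G_\delta$ covers \cite{alster,AD,BPS}. Related criteria for productive countable tightness are in \cite{arh,BS}.

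For $(b)$ we use one pair that works against all factors. It modifies the branch examples of \cite{ABD,mez} by removing one node from each branch. Using a partition into Bernstein sets, fix $h:{}^\omega2\to\omega$ that takes every value on every nonempty perfect set. Let $\mathbf H$ be the pair with $P=Q=({}^\omega2,{}^{<\omega}2,R)$, where
\[xRs\ \leftrightarrow\ (s\not\subseteq x\ \text{ or }\ |s|=h(x)).\]

\begin{lemma}\label{H}
The pair $\mathbf H$ is $\E_2$.
\end{lemma}

\begin{proof}
A set containing two incomparable nodes is dominating. A finite chain is not, since it lies on a branch $x$ with $h(x)$ large. An infinite chain with union $x$ is dominating if and only if it contains $x\rs h(x)$.

Suppose that $\varphi$ is a winning strategy for ONE. Then TWO's selections in any partial play against $\varphi$ form a chain. Given a partial play $p$, let $S$ be the set of nodes selected in extensions of $p$. If $S$ were a chain, all moves of $\varphi$ from $p$ onwards would be infinite subsets of a single branch $x$, each containing $x\rs h(x)$. TWO would then win by selecting this node, followed by longer and longer nodes. Hence $p$ has two extensions whose longest selected nodes are incomparable.

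Start with a partial play in which one node $s$ has been selected, and split repeatedly in this way. We obtain a perfect set of branches $x$, each the union of the selections in a play against $\varphi$ that begins with $s$. One of them has $h(x)=|s|$. TWO wins the corresponding play, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ Sufficiency is \cite[Proposition 4.5$(c)$]{DS}. For necessity, multiply by $\bI_1$.

$(b)$ Assume the condition, and let $\bP$ be $\E_2$. For $Z\in\Dom(P\otimes P')$, applying the condition to the sets $Z^a$ gives
\[Z^*=\{b:(b,b')\in Z\text{ for some $b'$ with }\{b'\}\in\Dom(Q')\}\in\Dom(P).\]
A strategy for ONE in the product induces one in $\G_1(\bP)$: play $Z^*$ instead of $Z$, and interpret a selection $b$ as a witnessing $(b,b')$. A play that defeats the induced strategy also defeats the original one.

Conversely, suppose that $Z'\in\Dom(P')$ has no one-element subset in $\Dom(Q')$. In $\G_1(\mathbf H\otimes\bP')$, let ONE play $\{s^\frown0,s^\frown1\}\times Z'$, where $s$ is the node last selected (initially $s=\emptyset$). The selected nodes determine a branch $x$, which is dominated in at most one inning. Choose $c'\in C'$ that is not dominated by the second coordinate selected in that inning, or any $c'$ if there is no such inning. Then $(x,c')$ is never dominated. So $\mathbf H\otimes\bP'$ is not $\E_2$, and Lemma \ref{H} applies.

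\emph{Sufficiency in $(c)$.} Let $\bP$ be $\E_3$ and let $Z_n\in\Dom(P\otimes P')$ for $n\in\omega$. Partition $\omega$ into infinite sets $L_j$, $j\in\omega$. For $u\in{}^\omega A'$ and each $j$, apply $\E_3$ to $(Z_n[u(n)])_{n\in L_j}$. This gives elements $(b^u_n,f(u)(n))\in Z_n$ such that $u(n)R'f(u)(n)$ and $\{b^u_n:n\in L_j\}\in\Dom(Q)$ for all $j$. Let $\{u_j:j\in\omega\}$ be sufficient for the response $f$. For $n\in L_j$, select $(b_n^{u_j},f(u_j)(n))$ from $Z_n$. Given $(c,c')$, take $j$ such that all terms of $f(u_j)$ dominate $c'$, and then $n\in L_j$ with $cTb_n^{u_j}$. The $n$-th selection dominates $(c,c')$.

\emph{Sufficiency in $(d)$.} Let $\bP$ be $\E_4$ and $Z\in\Dom(P\otimes P')$. If $u$ is constant with value $a'$, apply $\E_4$ to $Z[a']$ to obtain $(b_n^u,f(u)(n))\in Z$ with $a'R'f(u)(n)$ and $\{b^u_n:n\in\omega\}\in\Dom(Q)$. Extend $f$ to a response, and take a countable sufficient set $U$ of constant sequences. As before, $\{(b_n^u,f(u)(n)):u\in U,\ n\in\omega\}\in\Dom(Q\otimes Q')$.

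\emph{Necessity in $(c)$ and $(d)$.} Let $U_0$ be ${}^\omega A'$ in case $(c)$, and the set of constant sequences in case $(d)$. Suppose that no countable subset of $U_0$ is sufficient for the response $f$. Partition $B=U_0\times\omega$ into \emph{rows} $\{u\}\times\omega$, and also into \emph{columns} $B_{a'}=\{(u,k):u(k)=a'\}$. Let $A$ be the set of transversals of the columns and $C$ the set of transversals of the rows. Put $P=(A,B,\ni)$ and $Q=(C,B,\ni)$. A set is in $\Dom(P)$ exactly when it includes a column, and in $\Dom(Q)$ exactly when it includes a row.

In case $(c)$ the pair $\bP$ is $\E_3$, because the row $\{u\}\times\omega$ is a selection from the sequence $(B_{u(k)})_{k\in\omega}$. In case $(d)$ rows and columns coincide, so $\bP$ is $\E_4$.

In both cases the product fails to be $\E_4$. Indeed,
\[Z=\{((u,k),f(u)(k)):(u,k)\in B\}\in\Dom(P\otimes P'),\]
as each $a\in A$ meets each $B_{a'}$. A countable $Z_0\subseteq Z$ involves only a countable set $U$ of sequences. So there are $c'\in C'$ and numbers $k_u$, $u\in U$, such that no $f(u)(k_u)$ dominates $c'$. If $c\in C$ contains all the points $(u,k_u)$, then no member of $Z_0$ dominates $(c,c')$.
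\end{proof}

The productive classes are thus ordered differently from the properties themselves.

\begin{corol}
The following implications hold, and none can be reversed:
\[\text{productively }\E_2\ \Rightarrow\ \E_1\ \Rightarrow\ \text{productively }\E_4\ \Rightarrow\ \text{productively }\E_3.\]
\end{corol}

\begin{proof}
The middle implication is \cite[Proposition 4.5$(a)$]{DS}, and the others follow from Theorem \ref{main}. The pair $\bI_2$ shows that the first is strict. For the second, use the open covers of Telg\'arsky's space \cite[Example 3.4]{AD}: its $G_\delta$-topology is Lindel\"of, but TWO has no winning strategy in its Menger game, hence none in its Rothberger game.

For the third, let $\lambda=\cc^+$. Partition the ordinals of cofinality $\omega$ below $\lambda$ into stationary sets $W_r$, $r\in{}^\omega\omega$. For each $S\in[\lambda]^{\aleph_0}$, fix an injective enumeration $(\alpha_n)_{n\in\omega}$ of $S$ and a sequence $(r_i)_{i\in\omega}$ that contains every $r$ for which $W_r$ contains a limit point of $S$. Put $g_S(\alpha_n,k)=1+\max_{i\le n}r_i(k)$. Let
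\[A'=\lambda\times\omega,\qquad B'=\lambda\times\omega\times\omega,\qquad C'=[\lambda]^{\aleph_0}.\]
The element $(\alpha,k,l)$ $R'$-dominates only $(\alpha,k)$. It $T'$-dominates $S$ unless $\alpha\in S$ and $l=g_S(\alpha,k)$.

Consider a response that sends the sequence with constant value $(\alpha,k)$ to $((\alpha,k,l))_{l\in\omega}$. No countable set of constant sequences is sufficient for it, as is shown by any $S$ containing all the ordinals involved. So $\bP'$ is not productively $\E_4$.

Now let $f$ be any response. Put $u_\alpha=((\alpha,k))_{k\in\omega}$ and write $f(u_\alpha)(k)=(\alpha,k,r^\alpha(k))$. For some $r$ the set $\{\alpha:r^\alpha=r\}$ is unbounded, so it has a countable subset $J$ cofinal in some $\delta\in W_r$. Let $S\in C'$. If there is $\alpha\in J\setminus S$, all terms of $f(u_\alpha)$ dominate $S$. If $J\subseteq S$, then $r=r_i$ for some $i$, and all terms of $f(u_{\alpha_n})$ dominate $S$ whenever $\alpha_n\in J$ and $n\ge i$. Thus $\{u_\alpha:\alpha\in J\}$ is sufficient, and $\bP'$ is productively $\E_3$.
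\end{proof}

\section{Products and finite selections}

A counterexample to Problem 9.2 of \cite{DS} must be compatible. For a nonempty space $(Y,\tau)$, let $\bP_Y$ consist of $P=(Y,\tau,\in)$ and $Q=(\tau\setminus\{\emptyset\},\tau,T)$, where $UTV$ means $U\cap V\ne\emptyset$. Inclusion makes this pair compatible. Its games are the weak Rothberger game $\G_1(\mathcal O,\mathcal D)$ and the weak Menger game $\Gf(\mathcal O,\mathcal D)$: ONE plays open covers, and TWO wins if the selected sets have dense union.

\begin{thm}\label{weak}
There is a zero-dimensional Hausdorff space $Y$ such that:
\begin{itemize}
\item[$(a)$] ONE has no winning strategy in $\G_1(\bP_Y)$, hence none in $\Gf(\bP_Y)$;
\item[$(b)$] if some $Z'\in\Dom(P')$ has no finite subset in $\Dom(Q')$, then ONE has a winning strategy in $\Gf(\bP_Y\otimes\bP')$, hence also in $\G_1(\bP_Y\otimes\bP')$.
\end{itemize}
\end{thm}

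\begin{proof}
Let $\Xi$ be the set of all $\omega$-sequences of finite subsets of $\omega_1$, and let
\[\Lambda={}^{<\omega}([\omega_1]^{<\aleph_0})\times\omega_1.\]
For $\alpha<\omega_1$, let $\Lambda_\alpha={}^{<\omega}([\alpha]^{<\aleph_0})\times\alpha$. A \emph{pattern} is a finite partial function $e$ from $\Lambda$ to $2$, and $[e]=\{y\in2^\Lambda:e\subseteq y\}$. There are $\aleph_1$ patterns, so we may partition $\omega_1$ into stationary sets $S_e$ indexed by them.

For $x\in\Xi$, put $\delta(x)=\sup\bigcup_nx(n)$, let $e_x$ be the pattern with $\delta(x)\in S_{e_x}$, and define
\begin{align*}
\Lambda(x)&=\{(x\rs n,\xi):n\in\omega,\ \xi\in x(n)\},\\
F_x&=\{y\in[e_x]:y\text{ equals $1$ on }\Lambda(x)\setminus\dom(e_x)\}.
\end{align*}
Let $\Sigma$ be the set of points of $2^\Lambda$ with countable support. Let $\Xi^*=\Xi\cup\{\infty\}$ be the one-point compactification of the discrete space $\Xi$. Our space is
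\[Y=(\{\infty\}\times\Sigma)\cup\bigcup_{x\in\Xi}(\{x\}\times F_x)\subseteq\Xi^*\times2^\Lambda.\]
Each $Y_x=\{x\}\times F_x$ is nonempty and clopen. Basic neighborhoods of $(\infty,y)$ are the sets $O(J,e)=Y\cap((\Xi^*\setminus J)\times[e])$, with $J\subseteq\Xi$ finite and $e\subseteq y$. Every pattern equals $e_x$ for infinitely many $x$, so $\bigcup_xY_x$ is dense in $Y$.

$(a)$ Let $\varphi$ be a strategy for ONE. Some member $U_0$ of its first move includes a set $O(J_0,e)$, and TWO selects it. For a large regular $\theta$, take a countable $M\prec H(\theta)$ containing all the objects defined so far, with $\delta=M\cap\omega_1\in S_e$. In the remaining innings TWO covers the points of $Y\cap M$ one at a time, always selecting a set that belongs to $M$. This is possible by elementarity, as each partial play belongs to $M$. Thus every point of $Y\cap M$ has a basic neighborhood, with parameters in $M$, included in a selected set.

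Let $x\in\Xi$ and let $v$ be a pattern with $F_x\cap[v]\ne\emptyset$. It suffices to show that $\{x\}\times(F_x\cap[v])$ meets a selected set.

\emph{Case 1: $x\in M$.} The restriction $v\rs M$ belongs to $M$, so there is $y\in M\cap F_x\cap[v\rs M]$. For some pattern $w\in M$ with $w\subseteq y$, a selected set includes $\{x\}\times(F_x\cap[w])$. Since $\Lambda(x)\cup\dom(e_x)\subseteq M$, changing $y$ to agree with $v$ on $\dom(v)\setminus M$ gives a point of $F_x\cap[w]\cap[v]$.

\emph{Case 2: $x\notin M$ and $\delta(x)=\delta$.} Then $x\notin J_0$ and $e_x=e$, so $Y_x\subseteq U_0$.

\emph{Case 3: $x\notin M$ and $\delta(x)\ne\delta$.} There is $\alpha<\delta$ with $\Lambda(x)\cap M\subseteq\Lambda_\alpha$. This is clear if $\delta(x)<\delta$. If $\delta(x)>\delta$, then only finitely many initial segments of $x$ lie in $M$, so $\Lambda(x)\cap M$ is finite.

Fix $y\in F_x\cap[v]$ and put $\Gamma=\Lambda(x)\cup\dom(e_x)\cup\dom(v)$. Let $u$ be the restriction of $y$ to $(\dom(e_x)\cup\dom(v))\cap M$. Let $a\in2^\Lambda$ extend $u$, equal $1$ on $\Lambda_\alpha\setminus\dom(u)$, and equal $0$ elsewhere. Then $a\in\Sigma\cap M$, and $a$ agrees with $y$ on $\Gamma\cap M$. Some selected set includes $O(J,w)$, where $J,w\in M$ and $w\subseteq a$. Let $y'$ be obtained by changing $y$ to agree with $w$ on $\dom(w)$. No coordinate in $\Gamma$ is changed, so $y'\in F_x\cap[v]$. As $x\notin J$, we have $(x,y')\in O(J,w)$.

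$(b)$ ONE builds $x\in\Xi$ during the play. In inning $n$, with $t=x\rs n$ already defined, put $V_{t,\xi}=\{(x',y)\in Y:y(t,\xi)=0\}$ and
\[\mathcal V_t=\{V_{t,\xi}:\xi<\omega_1\}\cup\{Y_{x'}:x'\in\Xi\}.\]
This is an open cover, because points of $\Sigma$ have countable support. ONE plays $\mathcal V_t\times Z'$. After TWO's reply, ONE chooses a finite set $x(n)$ that contains every $\xi$ for which $V_{t,\xi}$ occurs in the reply, and that differs from $x'(n)$ whenever $Y_{x'}$ occurs in it.

As $\dom(e_x)$ is finite, there is $n_0$ such that it contains no $(x\rs n,\xi)$ with $n\ge n_0$. Hence $Y_x$ is disjoint from all the open sets selected from inning $n_0$ onwards. Choose $c'\in C'$ not dominated by any of the finitely many elements of $Z'$ selected earlier. Then $(Y_x,c')$ is never dominated, and ONE wins.
\end{proof}

Taking $\bP'=\bI_\omega$, which amounts to playing on $Y\times\omega$, answers Problems 9.1 and 9.2 of \cite{DS} in the negative. We also obtain the counterpart of Theorem \ref{main}$(b)$.

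\begin{corol}
The following conditions are equivalent for a pair $\bP'$:
\begin{itemize}
\item[$(a)$] whenever $\bP$ is compatible and ONE has no winning strategy in $\Gf(\bP)$, ONE has no winning strategy in $\Gf(\bP\otimes\bP')$;
\item[$(b)$] each member of $\Dom(P')$ has a finite subset in $\Dom(Q')$.
\end{itemize}
\end{corol}

\begin{proof}
For $(a)\to(b)$, apply Theorem \ref{weak}. Assume $(b)$. Given $Z\in\Dom(P\otimes P')$ and $a\in A$, choose a finite $F_a\subseteq Z$ whose first coordinates dominate $a$ and whose second coordinates form a member of $\Dom(Q')$. Choose $b_a$ that dominates $a$ and lies below these first coordinates. If $cTb_a$, then each $(c,c')$ is dominated by a member of $F_a$. So a winning strategy for ONE in the product would yield one in $\Gf(\bP)$: play $\{b_a:a\in A\}$ instead of $Z$, and interpret a selection $b_a$ as the selection of $F_a$.
\end{proof}

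\section{Products and dense sets}

In the games $\G_1(\fD,\fD)$ and $\Gf(\fD,\fD)$ on a space, ONE plays dense sets and TWO wins if the selected points form a dense set. The corresponding pair has $P=Q=(\tau\setminus\{\emptyset\},Y,\ni)$, and products of such pairs correspond to products of spaces \cite[Example 4.2]{DS}.

\begin{thm}\label{dense}
Let $2\le k\le\omega$. There is a space $Y_k$, obtained by refining the topology of $\Q$, such that:
\begin{itemize}
\item[$(a)$] if $1\le m<k$, then ONE has no winning strategy in $\G_1(\fD,\fD)$ on $m\times Y_k$;
\item[$(b)$] if $X$ has $k$ pairwise disjoint nonempty open sets, then ONE has a winning strategy in $\Gf(\fD,\fD)$ on $X\times Y_k$.
\end{itemize}
If $\covM=\cc$, then $Y_k$ can be taken zero-dimensional.
\end{thm}

As in Scheepers's example for fan tightness (\cite{sch3}; see \cite[Example 2.4]{ABD}), we first fix a strategy for ONE with almost disjoint outcomes, and then design the topology. Here only a carefully chosen piece of each outcome is declared closed.

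Let $\mathcal B$ be a countable base for $\Q$ consisting of nonempty clopen sets, and enumerate $\Q=\{q_l:l\in\omega\}$. Partition $\Q$ into dense sets $D_{t,i}$, for $t\in{}^{<\omega}\omega$ and $i<k$. Put $D_t=\bigcup_iD_{t,i}$ and $L_i=\bigcup_tD_{t,i}$. For $x\in{}^\omega\omega$, let
\[E_x=\bigcup_{n\in\omega}\bigl(D_{x\rs n}\cap\{q_l:l<x(n)\}\bigr).\]
Each $E_x\cap D_t$ is finite, and $E_x\cap E_y$ is finite when $x\ne y$.

\begin{lemma}\label{onewins}
Suppose that $Y$ is $\Q$ with a topology in which every $D_{t,i}$ is dense and, for every $x$, some $E_x\cap L_i$ is not dense. Then $Y$ satisfies Theorem \ref{dense}$(b)$.
\end{lemma}

\begin{proof}
Let $O_i$, $i<k$, be disjoint nonempty open subsets of $X$. ONE builds $x\in{}^\omega\omega$ during the play. In inning $n$, with $t=x\rs n$, ONE plays
\[\bigcup_{i<k}(O_i\times D_{t,i})\ \cup\ \Bigl(\bigl(X\setminus\bigcup_{i<k}O_i\bigr)\times D_t\Bigr),\]
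which is dense because all its vertical sections are. ONE then chooses $x(n)$ larger than each $l$ such that $q_l$ occurs in TWO's reply. For every $i$, the selected points in $O_i\times Y$ lie in $O_i\times(E_x\cap L_i)$. So the selected set is not dense.
\end{proof}

A \emph{scheme} is a pair $(m,\varphi)$, where $1\le m<k$ and $\varphi$ assigns an infinite subset of $m\times\Q$ to each finite sequence in $m\times\Q$. List all schemes as $(m_\alpha,\varphi_\alpha)$, $\alpha<\cc$. If $Y$ refines $\Q$, then a strategy for ONE in $\G_1(\fD,\fD)$ on $m\times Y$, given the value $m\times\Q$ at illegal sequences, is a scheme all of whose values are dense in $m\times Y$.

The set of \emph{plays}
\[[\varphi]=\{z\in{}^\omega(m\times\Q):z(n)\in\varphi(z\rs n)\text{ for all }n\}\]
is a nonempty perfect Polish space when $m\times\Q$ is regarded as discrete. Note that
\begin{equation}
\text{if $O$ meets every value of $\varphi$, then $\{z:\exists n\ z(n)\in O\}$ is dense open in $[\varphi]$.}\tag{$\dagger$}
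\end{equation}
For $j<m$, put $N_j(z)=\{q:\exists n\ z(n)=(j,q)\}$. For $N\subseteq\Q$, put
\[S(N)=\{x\in{}^\omega\omega:N\cap E_x\text{ is infinite}\}.\]
The next lemma is where the inequality $m<k$ is used.

\begin{lemma}\label{safe}
Let $\mathcal C$ be a base of nonempty sets for a $T_1$ topology on $\Q$ without isolated points. Let $z$ be a play of a scheme $(m,\varphi)$, and let $x\in{}^\omega\omega$. There are $i<k$ and $W\in\mathcal C$ such that $K=E_x\cap L_i\cap W$ is \emph{safe for $z$}: for all $j<m$ and $V\in\mathcal C$, if $N_j(z)\cap V\cap K\ne\emptyset$, then $(N_j(z)\cap V\cap E_x)\setminus K$ is infinite.
\end{lemma}

\begin{proof}
Shrinking finitely many times, find $W\in\mathcal C$ such that each of the sets $N_j(z)\cap E_x\cap L_i\cap W$, for $j<m$ and $i\le m$, is either empty or dense in $W$. For each $j$, choose $i_j\le m$ for which this set is dense in $W$, if there is one. Let $i\le m$ differ from all the chosen $i_j$. If $N_j(z)\cap V\cap K\ne\emptyset$, then $i_j$ is defined and $V\cap W\neq\emptyset$. So $V\cap W$ contains infinitely many points of $N_j(z)\cap E_x\cap L_{i_j}$, and none of them is in $K$.
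\end{proof}

Let $\Theta(z)$ be the union of the sets $S(N_j(z)\cap V)$ over those $j<m$ and $V\in\mathcal B$ for which $N_j(z)\cap V$ is covered by finitely many sets $E_x$. Each term of this union is finite, so $\Theta(z)$ is countable.

\begin{lemma}\label{perfect}
For each scheme $(m,\varphi)$ there is a countable $H\subseteq{}^\omega\omega$ such that every comeager subset of $[\varphi]$ contains $\cc$ plays $z$ for which the sets $\Theta(z)\setminus H$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For $j<m$ and $V\in\mathcal B$, let $\Gamma_{j,V}$ be the set of all $(z,x)$ such that $N_j(z)\cap V$ is covered by finitely many sets $E_y$ and $x\in S(N_j(z)\cap V)$. This set is analytic, and analytic sets have the Baire property \cite[21.6]{kechris}. Given a nonempty open subset of $[\varphi]$, the section $\{z:(z,x)\in\Gamma_{j,V}\}$ is comeager in it for only finitely many $x$. Otherwise the Baire category theorem would give one $z$ lying in infinitely many of these sections. Therefore
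\[H=\{x:\{z:x\in\Theta(z)\}\text{ is nonmeager}\}\]
is countable.

The set $\{(z,z'):\Theta(z)\cap\Theta(z')\not\subseteq H\}$ is analytic. Its section at $z$ is the union of the meager sets $\{z':x\in\Theta(z')\}$ over the countably many $x\in\Theta(z)\setminus H$. By the Kuratowski--Ulam theorem \cite[8.41]{kechris}, the set is meager. It remains meager when we add all pairs having a coordinate outside the given comeager set. Mycielski's theorem \cite[19.1]{kechris} now provides a Cantor set of plays such that no pair of distinct members lies in this meager set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense} in ZFC]
A \emph{piece} of $E_x$ is one of the countably many sets $E_x\cap L_i\cap W$ with $i<k$ and $W\in\mathcal B$. We shall choose one piece $K_x$ of each $E_x$.

At stage $\alpha<\cc$, let $H_\alpha$ be given by Lemma \ref{perfect} for $(m_\alpha,\varphi_\alpha)$. Let $\mathcal A_\alpha$ be the countable family of all sets $\{j\}\times(V\setminus K)$, where $j<m_\alpha$, $V\in\mathcal B$, and $K$ is a finite, possibly empty, union of pieces of sets $E_x$ with $x\in H_\alpha$. At most $|\alpha|+\aleph_0$ sets $K_x$ have been defined at earlier stages. By $(\dagger)$ and Lemma \ref{perfect}, there is $z_\alpha\in[\varphi_\alpha]$ such that
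\begin{itemize}
\item[$\cdot$] $z_\alpha$ has a term in each member of $\mathcal A_\alpha$ that meets all values of $\varphi_\alpha$; and
\item[$\cdot$] $K_x$ is still undefined for all $x\in\Theta(z_\alpha)\setminus H_\alpha$.
\end{itemize}
For each $x\in\Theta(z_\alpha)\setminus H_\alpha$, use Lemma \ref{safe} with $\mathcal C=\mathcal B$ to choose $K_x$ safe for $z_\alpha$. After all the stages, choose the remaining pieces $K_x$ arbitrarily.

Let $Y_k$ have as a base the sets $V\setminus\bigcup_{x\in F}K_x$, with $V\in\mathcal B$ and $F$ finite. Each of them contains all but finitely many points of $V\cap D_{t,i}$, so every $D_{t,i}$ is dense. If $K_x=E_x\cap L_i\cap W$, then $E_x\cap L_i$ misses the nonempty open set $W\setminus K_x$. Lemma \ref{onewins} gives $(b)$.

For $(a)$, suppose that all values of $\varphi_\alpha$ are dense in $m_\alpha\times Y_k$. We claim that $z_\alpha$ has dense range. If not, then for some $j$, $V\in\mathcal B$ and finite $F$,
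\[N=N_j(z_\alpha)\cap V\subseteq\bigcup_{x\in F}K_x.\]
Put $K=\bigcup_{x\in F\cap H_\alpha}K_x$. For each $V'\in\mathcal B$ included in $V$, the set $\{j\}\times(V'\setminus K)$ is nonempty, open, and in $\mathcal A_\alpha$. So $N\setminus K$ meets every such $V'$, and is therefore infinite. Hence $N\cap K_x$ is infinite for some $x\in F\setminus H_\alpha$. Then $x\in\Theta(z_\alpha)\setminus H_\alpha$, so $K_x$ is safe for $z_\alpha$ and $(N\cap E_x)\setminus K_x$ is infinite. But this set is covered by the sets $E_y$ with $y\in F\setminus\{x\}$, each of which meets $E_x$ in a finite set. This contradiction proves $(a)$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{dense}]
Assume $\covM=\cc$, so that fewer than $\cc$ comeager subsets of a nonempty Polish space always have a common point. Along with the sets $K_x$, we construct sets $G_\alpha\subseteq\Q$ for $\alpha<\cc$. For a finite partial function $e$ from $\cc$ to $2$, let $G^e$ be the set of all $q$ such that $q\in G_\beta\leftrightarrow e(\beta)=1$ for each $\beta\in\dom(e)$. A \emph{cell} is a set $V\cap G^e$ with $V\in\mathcal B$; it is an \emph{$\alpha$-cell} if $\dom(e)\subseteq\alpha$.

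Certain infinite sets will be declared \emph{protected}, beginning with all $V\cap D_{t,i}$, $V\in\mathcal B$. At the end of stage $\alpha$ we choose $G_\alpha$ so that it splits each protected set into two infinite parts, and we protect both parts. This is possible because the sets splitting a given infinite set form a comeager family, and because through stage $\alpha$ at most $|\alpha|+\aleph_0$ sets will have been protected and at most $|\alpha|+\aleph_0$ sets $K_x$ defined. As a result,
\begin{equation}
\text{if $I$ is protected before $G_\alpha$ is chosen and $\dom(e)\cap\alpha=\emptyset$, then $|I\cap G^e|=\aleph_0$.}\tag{$\ddagger$}
\end{equation}
In particular, each cell meets each $D_{t,i}$ in an infinite set. So the $\alpha$-cells form a base for a Hausdorff topology without isolated points.

\emph{Stage $\alpha$.} Call $x$ \emph{old} if $K_x$ was defined at an earlier stage. Consider the sets $\{j\}\times(V\setminus K)$, where $j<m_\alpha$, $V$ is an $\alpha$-cell, and $K$ is a finite union of sets $K_x$ with $x$ old. If one of them misses a value of $\varphi_\alpha$, go directly to the choice of $G_\alpha$. Otherwise, by $(\dagger)$, choose $z_\alpha\in[\varphi_\alpha]$ with a term in each of them. Let $\mathcal N_\alpha$ be the family of all sets $N_j(z_\alpha)\cap V$, with $j<m_\alpha$ and $V$ an $\alpha$-cell. For each $x$ that is not old and lies in a finite $S(N)$ with $N\in\mathcal N_\alpha$, choose $K_x$ safe for $z_\alpha$, using Lemma \ref{safe} with the base of $\alpha$-cells. Then treat each $N\in\mathcal N_\alpha$ as follows.
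\begin{itemize}
\item[$\cdot$] If $S(N)$ is infinite, protect $N\cap E_x$ for $\aleph_0$ many $x\in S(N)$.
\item[$\cdot$] If $S(N)$ is finite, protect $I=N\setminus\bigcup_{x\in S(N)}K_x$.
\end{itemize}
We check that $I$ is infinite. If $N$ meets $K_x$ for some $x\in S(N)$ that is not old, this follows from safety and the almost disjointness of the sets $E_y$. Otherwise only old sets $K_x$ are removed from $N=N_j(z_\alpha)\cap V$, and $I$ meets every $\alpha$-cell included in $V$ by the choice of $z_\alpha$.

The set $I$ has finite intersection with every $K_y\subseteq E_y$, however the remaining ones are chosen. So in both cases, a set having infinite intersection with each of the subsets of $N$ just protected cannot be covered by finitely many sets $K_y$.

\emph{A Hausdorff topology.} After all the stages, let the remaining $K_x$ be arbitrary pieces. Let $\tau$ have as a base the sets $V\setminus K$, with $V$ a cell and $K$ a finite union of sets $K_x$. As before, $\tau$ satisfies the hypotheses of Lemma \ref{onewins}. If all values of $\varphi_\alpha$ are dense in $m_\alpha\times(\Q,\tau)$, then $z_\alpha$ was defined. Every cell has the form $V\cap G^e$, with $V$ an $\alpha$-cell and $\dom(e)\cap\alpha=\emptyset$. By $(\ddagger)$ and the preceding paragraph, $N_j(z_\alpha)\cap V\cap G^e$ is not covered by finitely many sets $K_y$. So $z_\alpha$ has dense range, and $\tau$ satisfies $(a)$.

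\emph{A zero-dimensional topology.} Let $(x_\alpha)_{\alpha<\cc}$ list each member of ${}^\omega\omega$ infinitely often. Put $U_\alpha=G_\alpha\setminus K_{x_\alpha}$, and define $U^e$ in the same way as $G^e$. The sets $V\cap U^e$, $V\in\mathcal B$, form a clopen base for a topology $\tau'$ refining that of $\Q$. Outside $K^e=\bigcup_{\alpha\in\dom(e)}K_{x_\alpha}$, the sets $U^e$ and $G^e$ agree. Hence $V\cap U^e$ includes the nonempty $\tau$-open set $(V\cap G^e)\setminus K^e$.

Conversely, consider a basic $\tau$-open set $O=(V\cap G^e)\setminus\bigcup_{x\in F}K_x$. For each $x\in F\cup\{x_\alpha:\alpha\in\dom(e)\}$, choose $\beta\notin\dom(e)$ with $x_\beta=x$. Extend $e$ to $e'$ by giving these $\beta$ the value $1$. Then $V\cap U^{e'}$ is nonempty and misses $K^e\cup\bigcup_{x\in F}K_x$, so it is included in $O$.

Thus $\tau$ and $\tau'$ have the same dense sets. Both $(a)$ and the hypotheses of Lemma \ref{onewins} depend only on the dense sets, so $Y_k=(\Q,\tau')$ is as required.
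\end{proof}

\begin{corol}\label{threshold}
Let $X$ be a nonempty Hausdorff space. ONE has a winning strategy in $\G_1(\fD,\fD)$ on $X\times Y_k$ if and only if $|X|\ge k$.
\end{corol}

\begin{proof}
Apply Theorem \ref{dense}, noting that a finite Hausdorff space is discrete and that an infinite one has infinitely many pairwise disjoint nonempty open sets.
\end{proof}

TWO has a winning strategy in $\G_1(\fD,\fD)$ on every nonempty second countable space. So $Y_2$, together with $X=2$ or $X=\mathbb R$, answers Problem 9.3 of \cite{DS} in the negative. The space $Y_\omega$ shows that $\bI_\omega$ in Theorem \ref{test} cannot be replaced by the family of all finite $\bI_m$.

\section{Remarks}

\paragraph{A}
In Theorem \ref{main}, productivity refers to products with arbitrary pairs. Within a particular topological class the conditions remain sufficient, but they need not be necessary. For instance, the Cantor set is a productively Lindel\"of space although its $G_\delta$-topology is not Lindel\"of.

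\medskip
\paragraph{B}
We have not been able to remove the set-theoretic assumption from the last assertion of Theorem \ref{dense}.

\begin{prob}
Is there, in ZFC, a regular space $Y$ such that ONE has a winning strategy in $\G_1(\fD,\fD)$ on $\omega\times Y$ but not on $Y$?
\end{prob}

By Theorem \ref{test}, this is the same as asking for a ZFC counterexample to Problem 9.3 of \cite{DS} in which $Y$ is regular.

\end{document}
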